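\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lr}[1]{\langle#1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{\textbf{\textup{(\roman{enumi})}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption (A)}
\numberwithin{equation}{section}

\title{\Large\textbf{The critical Fujita exponent for semilinear heat equations with general potentials and space-dependent nonlinearities in all dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
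{\footnotesize\textbf{Abstract.}
We determine the critical Fujita exponent of
\[
\pa_tu-\Delta u+Vu=au^p,\qquad x\in\R^N,\ t>0,
\]
for every $N\ge1$, every potential $V$ bounded from below and every coefficient $a\ge0$, both locally H\"older continuous. No symmetry, decay or heat kernel bound is assumed. The exponent is the threshold of a stationary inequality for the resolvent of $-\Delta+V$ and, for bounded $a$, of a Hardy inequality. For $a=(1+|x|^2)^{-m/2}$, $m\ge0$, and a class of potentials which contains all $V=O(|x|^{-2})$ when $N\ge2$, we also decide the threshold case: global solutions exist if and only if there is a positive solution $\psi$ of $\Delta\psi=V\psi$ and one explicit integral of $\psi$ converges.}
\end{quote}

\tableofcontents

\section{Introduction}
We study the Cauchy problem
\begin{equation}\label{main}
\begin{cases}
\pa_tu-\Delta u+Vu=au^p,&x\in\R^N,\ t>0,\\
u(x,0)=u_0(x)\ge0,&x\in\R^N,
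\end{cases}
\end{equation}
with $N\ge1$, $p>1$ and $u_0\in BC(\R^N)$. The functions $V$ and $a$ are locally H\"older continuous, $V$ is bounded from below, and $0\le a\not\equiv0$. A global-in-time solution is a nonnegative function in $C^{2;1}(\R^N\times(0,\infty))\cap C(\R^N\times[0,\infty))$ which satisfies \eqref{main}. Its growth at infinity is not restricted. We write $\lr{x}=\sqrt{1+|x|^2}$ and denote by $L$ the self-adjoint realization of $-\Delta+V$ in $L^2(\R^N)$. The question is for which $V$, $a$ and $p$ there is a nontrivial global-in-time solution.

For $V=0$ and $a=1$, Fujita \cite{F} found the following alternative:
\begin{enumerate}
\item for $1<p<1+\frac2N$, the only global-in-time solution is zero;
\item for $p>1+\frac2N$, suitable small data give positive global-in-time solutions.
\end{enumerate}
The exponent $1+\frac2N$ itself belongs to \textbf{(i)}, see \cite{H,KST}. Pinsky \cite{P97} treated coefficients $a$ of power type.

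Zhang \cite{Z} introduced potentials into the problem and identified quadratic decay as the borderline. Potentials $V\sim\omega|x|^{-2}$ were then studied by Ishige \cite{I} and Pinsky \cite{P09}. Ishige--Kawakami \cite{IK} considered $a=1$ and radial potentials for which $|x|^2V$ converges at a power rate, including critical operators $L$. They used the heat kernel bounds of \cite{GS}, and some threshold cases remained open. Miyamoto--Sobajima \cite{MS} settled the case $N=1$, $a=\lr{x}^{-m}$, thresholds included, when $L\psi=0$ has an even positive solution with $\psi\sim\psi_0|x|^\alpha$ and $x\psi'/\psi$ bounded. When the positive solution behaves like $|x|^\alpha$, the exponents in \cite{IK,MS} can be written as
\begin{equation}\label{pNam}
p(N,\alpha,m)=
\begin{cases}
\max\left\{1,\ \frac{2}{N+2\alpha},\ 1+\frac{2-m}{N+\alpha}\right\},&\text{if}\ \alpha>-\frac N2,\\
\infty,&\text{if}\ \alpha\le-\frac N2.
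\end{cases}
\end{equation}

Less is known without such structure. For the Laplacian in a domain and $a=1$, Meier \cite{Me} expressed the critical exponent by the decay rate of the linear flow in $L^\infty$. His formula does not extend to potentials: for $-\frac N2<\alpha<0$ it would give $1+\frac2{N+2\alpha}$, which is larger than \eqref{pNam}. Conditions on volume growth which exclude global solutions are given in \cite{GSX,GHHS}, where the converse statements require upper bounds for the heat kernel. Semigroup criteria on metric measure spaces are given in \cite{MP}. There are also exact criteria for solvability in terms of space-time integrals \cite{BP,GV}, one of which is recalled in Lemma \ref{criterion}. A direct verification of that criterion requires two-sided information on the heat kernel, which is not available for general $V$.

Our first result shows that the critical exponent is always determined by a stationary problem. If $L$ is not nonnegative, there are no nontrivial global-in-time solutions for any $p$ (Lemma \ref{nonneg}). So let $L\ge0$. Fix any $0\le f\in C_0^\infty(\R^N)\setminus\{0\}$ and put
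\[
G_\lambda=\int_0^\infty e^{-\lambda t}e^{-tL}\,dt=(L+\lambda)^{-1},\qquad w_\lambda=\lambda G_\lambda f,\qquad \ell(s)=\log\Big(e+\frac1s\Big).
\]
For $\kappa\ge0$ we consider two conditions. Each of them is required for all $\lambda\in(0,1]$, with a constant independent of $\lambda$:
\begin{gather}
G_\lambda\big[aw_\lambda^p\ell(w_\lambda)^\kappa\big]\le Cw_\lambda\quad\text{in}\ \R^N,\tag{$\mathrm G_{p,\kappa}$}\\
\int aw_\lambda^{p-1}\ell(w_\lambda)^\kappa\varphi^2\,dx\le C\int\big(|\nabla\varphi|^2+(V+\lambda)\varphi^2\big)\,dx,\quad\varphi\in C_0^\infty(\R^N).\tag{$\mathrm H_{p,\kappa}$}
\end{gather}
With $\inf\emptyset=\infty$, define
\begin{equation}\label{pstar}
p_*(V,a)=\inf\Big\{p>1\ \Big|\ \sup_{0<\lambda\le1}\big\|w_\lambda^{-1}G_\lambda[aw_\lambda^p]\big\|_{L^\infty}<\infty\Big\}.
\end{equation}

\begin{theorem}\label{thm1}
Let $L\ge0$.
\begin{enumerate}
\item If $(\mathrm G_{p,0})$ fails, in particular if $1<p<p_*(V,a)$, then \eqref{main} has no nontrivial global-in-time solution.
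\item If $(\mathrm G_{p,\kappa})$ holds for some $\kappa>p$, in particular if $p>p_*(V,a)$, then \eqref{main} has a bounded global-in-time solution for $u_0=\ep f$ and all small $\ep>0$. For bounded $a$, the same follows from $(\mathrm H_{p,\kappa})$ with $\kappa>p$.
\end{enumerate}
Thus $p_*(V,a)$ is the critical Fujita exponent of \eqref{main}, and it does not depend on $f$. For bounded $a$, it equals the infimum of all $p>1$ satisfying $(\mathrm H_{p,0})$.
\end{theorem}

\begin{remark}
By the argument of \cite{BC}, $(\mathrm G_{p,0})$ means that for some $\ep>0$ the equation $(L+\lambda)U=aU^p+\lambda\ep f$ has a positive solution for every $\lambda\in(0,1]$. This equation is one step of length $1/\lambda$ of the implicit Euler scheme. So a single step of arbitrary length already detects the Fujita exponent. Self-adjointness matters here: for $-\pa_x^2+\pa_x$ on $\R$ and $a=1$, formula \eqref{pstar} gives $2$, whereas the Fujita exponent is $3$.
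\end{remark}

For general $V$ and $a$, Theorem \ref{thm1} leaves a logarithmic gap at $p=p_*(V,a)$. Some gap is unavoidable in a criterion of this form, since $(\mathrm G_{p,0})$ holds for $V=0$, $a=1$ and $p=1+\frac2N$. Our second result has no gap. It concerns the following potentials.

\begin{assumption}
There is a positive solution $\psi\in C^2(\R^N)$ of $\Delta\psi=V\psi$, even if $N=1$, such that
\[
\psi(x)\le C\psi(y)\quad\text{whenever}\quad\tfrac12\lr{y}\le\lr{x}\le2\lr{y}.
\]
\end{assumption}

\begin{remark}
Let $L\ge0$ and $|V|\le C\lr{x}^{-2}$, with $V$ even if $N=1$. A positive solution exists by the Allegretto--Piepenbrink theorem \cite{Si}, and the Harnack inequality on annuli gives (A). Neither radial symmetry nor a limit of $|x|^2V$ is needed. The potentials of \cite{MS} also satisfy (A).
\end{remark}

With $B_r=\{|x|<r\}$, we put
\begin{equation}\label{J}
J_p=\int_1^\infty\frac{\int_{B_r}\lr{x}^{-m}\psi^{p+1}\,dx}{\big(\int_{B_r}\psi^2\,dx\big)^{p-1}\int_{\pa B_r}\psi^2\,dS}\,dr.
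\end{equation}

\begin{theorem}\label{thm2}
Assume \textup{(A)}, and let $a=\lr{x}^{-m}$ with $m\ge0$.
\begin{enumerate}
\item If $J_p=\infty$, then \eqref{main} has no nontrivial global-in-time solution.
\item If $J_p<\infty$, then \eqref{main} has a bounded global-in-time solution for $u_0=\ep f$ and all small $\ep>0$.
\end{enumerate}
\end{theorem}

The two theorems show that \eqref{pNam} depends on nothing but the growth rate of $\psi$.

\begin{corollary}\label{cor1}
Let $\psi>0$ solve $\Delta\psi=V\psi$, and let $a=\lr{x}^{-m}$ with $m\ge0$.
\begin{enumerate}
\item If $\log\psi(x)/\log|x|\to\alpha\in\R$ as $|x|\to\infty$, then $p_*(V,a)=p(N,\alpha,m)$.
\item If $\psi$ is comparable to $\lr{x}^\alpha$, and even if $N=1$, then nontrivial global-in-time solutions exist if and only if $p>p(N,\alpha,m)$.
\end{enumerate}
\end{corollary}

\begin{remark}
In \textbf{(i)} the oscillation of $\log\psi$ on dyadic annuli may be unbounded, so (A) need not hold. Part \textbf{(ii)} contains the theorem of \cite{MS}. It also decides the threshold cases of \cite{IK} with $\psi$ of power growth, including $\alpha=-\frac N2$. In the one remaining case, $\psi$ is comparable to $\lr{x}^{1-N/2}\log(e+|x|)$, $m=0$ and $p=1+\frac4{N+2}$. There $J_p$ converges together with $\int_2^\infty r^{-1}(\log r)^{1-p}\,dr$. Hence global solutions exist at this threshold for $N=1$, and do not exist for $N\ge2$.
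\end{remark}

Recall that $L\ge0$ is subcritical if it has a Green function at $\lambda=0$. Equivalently, $\int_K\varphi^2\,dx\le C_K(L\varphi,\varphi)$ for every compact set $K$ and every $\varphi\in C_0^\infty(\R^N)$.

\begin{corollary}\label{cor2}
Let $-\Delta+V_1$ and $-\Delta+V_2$ be subcritical, and let $a_1,a_2$ be bounded. If $(V_1,a_1)=(V_2,a_2)$ outside a compact set, then $p_*(V_1,a_1)=p_*(V_2,a_2)$.
\end{corollary}

We outline the proofs, which are summarized in Table \ref{table}. The substance of Theorem \ref{thm1} is the existence part. The resolvent only sees time averages of $v=e^{-tL}f$. We use analyticity in time to show that $v$ exceeds its average by at most a logarithm. The stationary condition then gives a solution, of polynomial growth in $t$, of a linear equation whose potential is slightly larger than $av^{p-1}$. A bounded concave transform turns this crude solution into a supersolution comparable to $v$. Concave transforms were used in \cite{BC}, and in \cite{BCMR} to connect parabolic and stationary problems in bounded domains. The three lines theorem in complex time is a familiar tool for heat kernels, see \cite{CS}.

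For Theorem \ref{thm2} the main step is the bound $u/\psi\le C/\int_{B_{|x|}}\psi^2$. For radially decreasing $u/\psi$ it would follow from a bound on the mass, and monotonicity of this kind is used in \cite{P97,MS}. Here there is no monotonicity, and we argue with level sets and a planar crossing property instead.

\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|}\hline
&Existence&Nonexistence\\\hline\hline
Theorem \ref{thm1}&Complex time, concave transform&Laplace transform\\\hline
Theorem \ref{thm2}&Level sets, upper Green bounds&Lower Green bounds\\\hline
\end{tabular}
\caption{Main tools}\label{table}
\end{table}

The letters $C$ and $c$ stand for positive constants which can change from line to line, and $X\asymp Y$ means $cY\le X\le CY$. We always write
\[
q=p-1,\qquad v(t)=e^{-tL}f,\qquad\cP=\pa_t-\Delta+V.
\]
Section \ref{s2} contains the preparatory lemmas. The existence parts of both theorems are proved in Section \ref{s3}, the nonexistence parts in Section \ref{s4}, and the corollaries in Section \ref{s5}.

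\section{Preliminaries}\label{s2}
\subsection{Concave transforms and supersolution method}
We use the following standard facts, see \cite{Si,QS}. The kernel of $e^{-tL}$ is continuous, symmetric, positive and at most $e^{Ct}$ times the Gauss kernel. In particular $e^{-L}$ maps $L^2$ to $L^\infty$, and $v$ is bounded if $L\ge0$. A nonnegative classical supersolution of a linear problem dominates the corresponding Duhamel formula, as one sees by exhausting $\R^N$ with balls. Finally, if a locally bounded function $\bar u\ge0$ satisfies
\[
\bar u(t)\ge e^{-tL}u_0+\int_0^te^{-(t-s)L}[a\bar u(s)^p]\,ds,
\]
then monotone iteration gives a global-in-time solution $u\le\bar u$ of \eqref{main}.

The next two lemmas are parabolic forms of the argument in \cite{BC}, see also \cite{GV}.

\begin{lemma}\label{concave}
Let $t_0\ge0$, and let $Z\in C^{2;1}(\R^N\times(t_0,\infty))$ satisfy $Z\ge v$ and $\cP Z\ge0$. If $\phi\colon[1,\infty)\to[0,1]$ is increasing, concave and $C^2$, then
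\[
\int_{t_0}^te^{-(t-s)L}\big[\phi'(Z/v)\,\cP Z\big](s)\,ds\le v(t),\qquad t>t_0.
\]
\end{lemma}

\begin{proof}
Since $\cP v=0$, we have
\[
\cP\big(v\phi(Z/v)\big)=\phi'(Z/v)\cP Z-v\phi''(Z/v)|\nabla(Z/v)|^2\ge\phi'(Z/v)\cP Z.
\]
Moreover $0\le v\phi(Z/v)\le v$. We compare with the Duhamel formula starting at $t_1>t_0$ and let $t_1\downarrow t_0$.
\end{proof}

\begin{lemma}\label{criterion}
Problem \eqref{main} has a nontrivial global-in-time solution for some $u_0$ if and only if
\begin{equation}\label{P}
\int_0^te^{-(t-s)L}[av(s)^p]\,ds\le Cv(t),\qquad t>0.
\end{equation}
In that case, for $u_0=\ep f$ with small $\ep$, there is a solution with $\ep v\le u\le2\ep v$.
\end{lemma}

\begin{proof}
If \eqref{P} holds, we take $\bar u=2\ep v$. Conversely, a nontrivial solution $u$ is positive at some time $t_1$, so $u(t_1)\ge\ep f$ for some $\ep>0$. Then $Z(t)=\ep^{-1}u(t+t_1)$ satisfies $Z\ge v$ and $\cP Z=\ep^qaZ^p$. Lemma \ref{concave} with $\phi(s)=1-s^{-q}$ gives \eqref{P}.
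\end{proof}

\begin{lemma}\label{nonneg}
If \eqref{main} has a nontrivial global-in-time solution, then $L\ge0$.
\end{lemma}

\begin{proof}
Lemma \ref{criterion} holds for every choice of $f$, so we may take $f\le a$. Let $K(t)=(f,v(t))$. Since $L$ is bounded from below, $K(t)\le CK(s)$ for $t-2\le s\le t$. We multiply \eqref{P} by $f$, integrate, and use the Jensen inequality. For $t\ge2$ this gives
\[
CK(t)\ge\int_{t-2}^{t-1}\!\int av(s)^pv(t-s)\,dx\,ds\ge c\int_{t-2}^{t-1}K(s)^p\,ds\ge cK(t)^p.
\]
So $K$ is bounded. Every $\varphi\in C_0^\infty(\R^N)$ satisfies $|\varphi|\le Cv(1)$, and therefore $(\varphi,e^{-tL}\varphi)\le CK(t+2)$ is bounded. By the spectral theorem, $(L\varphi,\varphi)\ge0$.
\end{proof}

\subsection{Pointwise bound for the semigroup by the resolvent}

\begin{lemma}\label{analytic}
If $L\ge0$, then for all $x\in\R^N$ and $t\ge2$,
\[
v(x,t)\le C\,\ell(v(x,t))\,w_{1/t}(x).
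\]
\end{lemma}

\begin{proof}
The function $z\mapsto v(x,1+z)=(e^{-L}e^{-zL}f)(x)$ is holomorphic for $\operatorname{Re}z>0$ and continuous for $\operatorname{Re}z\ge0$. Since $\|e^{-zL}f\|_{L^2}\le\|f\|_{L^2}$, its modulus is bounded by a constant $B$ independent of $x$. Put $\tau=t-1$ and
\[
F(\zeta)=\frac z{1+z}\,e^{-z}\,v(x,1+\tau z),\qquad z=e^\zeta,\quad|\operatorname{Im}\zeta|\le\frac\pi2.
\]
Then $|F|\le B$. On the real axis $F$ is positive and tends to zero at both ends. Let $\sigma$ be its maximum there, so that $\sigma\ge F(0)=v(x,t)/(2e)$, and let $\Lambda=\log(eB/\sigma)\ge1$.

The three lines theorem, applied in each half of the strip, gives
\[
|F(\zeta)|\le\sigma(B/\sigma)^{2|\operatorname{Im}\zeta|/\pi}\le e\sigma\qquad\text{for}\ |\operatorname{Im}\zeta|\le1/\Lambda.
\]
By the Cauchy estimate, $|F'|\le e\sigma\Lambda$ on $\R$. The graph of $F$ therefore lies above a triangle of height $\sigma$ and base $2/(e\Lambda)$. Hence
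\[
\frac{\sigma}{e\Lambda}\le\int_\R F\,d\zeta\le\int_0^\infty e^{-s}v(x,1+\tau s)\,ds\le e\,w_{1/\tau}(x)\le2e\,w_{1/t}(x).
\]
Since $s/\log(eB/s)$ increases on $(0,B]$, we may replace $\sigma$ by $v(x,t)/(2e)$.
\end{proof}

\subsection{Estimates for Green operators under Assumption (A)}\label{s23}
In this subsection we assume (A). We take $f$ radial, with $\supp f\subset B_{1/4}$ and $\int f\psi\,dx=1$. By Lemma \ref{criterion}, this is no restriction in Theorem \ref{thm2}. Put
\[
d\mu=\psi^2dx,\quad f_*=f/\psi,\quad L_*=-\psi^{-2}\operatorname{div}(\psi^2\nabla\,\cdot\,),\quad\cE(z)=\int|\nabla z|^2\,d\mu.
\]
The semigroup of $L_*$ is $P_t=\psi^{-1}e^{-tL}\psi$, and it is symmetric in $L^2(\mu)$. Both $\psi$ and $1/\psi$ grow at most polynomially. Uniqueness for polynomially bounded solutions gives $e^{-tL}\psi=\psi$, that is, $P_t1=1$.

We use Moser's local estimates in the form given in \cite{SC}. Suppose that $\sup\psi\le C\inf\psi$ on $B=B(x,r)$ and that $0\le Q\le Cr^{-2}$ there.
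\begin{itemize}
\item If $z\ge0$ and $L_*z\le b$ in $B$ for a constant $b\ge0$, then $z(x)\le Cr^{-N}\int_Bz\,dy+Cr^2b$.
\item Nonnegative solutions of $\pa_tz+L_*z=Qz$ satisfy the scale-invariant parabolic Harnack inequality in cylinders over $B$, and
\begin{equation}\label{moser}
z(x,t)^2\le Cr^{-N}\sup_{t-r^2<s<t}\int_Bz(y,s)^2\,dy.
\end{equation}
\end{itemize}
For $N\ge2$, a chain of balls extends the Harnack inequality to dyadic annuli. For $N=1$ we apply it on annuli only to even functions.

Let $r_j=2^j$, $D_0=B_1$ and $D_j=B_{r_j}\setminus B_{r_{j-1}}$ for $j\ge1$. For $0\le j\le k$ we define
\begin{gather*}
\mu_j=\mu(D_j),\qquad\varrho_j=\frac{r_j^2}{\mu_j},\qquad M_k=\sum_{j\le k}\mu_j,\qquad R_{j,k}=\sum_{i=j}^k\varrho_i,\\
T_k=\sum_{j\le k}\mu_jR_{j,k}=\sum_{i\le k}M_i\varrho_i,\qquad T_{-1}=0.
\end{gather*}
By (A), $\mu_{j+1}\asymp\mu_j$. Hence $T_0=1$, $T_k\ge r_k^2$ and $T_{k+1}\le CT_k$. Let $P^k_t$ be the Dirichlet semigroup of $L_*$ in $B_{r_k}$, and let $G^k=\int_0^\infty P_t^k\,dt$.

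\begin{lemma}\label{upper}
Let $j\le k$, $\lambda>0$ and $\Gamma=R_{j,k}+(T_k+\lambda^{-1})/M_k$. Then
\begin{gather}
\int_{D_j}z^2\,d\mu\le C\mu_j\Gamma\big(\cE(z)+\lambda\|z\|_{L^2(\mu)}^2\big),\qquad\|(L_*+\lambda)^{-1}1_{D_j}\|_{L^\infty}\le C\mu_j\Gamma,\label{up1}\\
\|G^k1_{D_j}\|_{L^\infty}\le C\mu_jR_{j,k},\qquad\|P_t^k1\|_{L^\infty}\le CT_k/t.\label{up2}
\end{gather}
\end{lemma}

\begin{proof}
Let $z_i$ be the Lebesgue mean of $z$ on $D_i$, and let $Y^2$ be the mean of $z^2$ on the union of $D_j$ and its neighbours. The Poincar\'e inequality gives
\[
|z_i-z_{i+1}|^2\le C\varrho_i\int_{D_i\cup D_{i+1}}|\nabla z|^2\,d\mu,\qquad Y^2\le2z_j^2+C\varrho_j\cE(z).
\]
If $N=1$, this step and the next are carried out on each half-line. By the Schwarz inequality,
\[
Y^2\le Cz_i^2+C(R_{j,k}+R_{i,k})\cE(z),\qquad i\le k.
\]
We average over $i\le k$ with the weights $\mu_i/M_k$ and obtain
\[
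Y^2\le C\Gamma\big(\cE(z)+\lambda\|z\|_{L^2(\mu)}^2\big).
\]
This proves the first inequality in \eqref{up1}.

For $z=(L_*+\lambda)^{-1}1_{D_j}$, the last bracket equals $\int_{D_j}z\,d\mu\le C\mu_jY$, so $Y\le C\mu_j\Gamma$. Since $L_*z\le1$ and $r_j^2\le\mu_j\Gamma$, the local estimate gives $z\le C\mu_j\Gamma$ on $D_j$. The maximum principle extends this bound to $\R^N$.

For $z=G^k1_{D_j}$, extended by zero, we have $z_{k+1}=0$ and hence $Y^2\le CR_{j,k}\cE(z)$. The same reasoning gives the first inequality in \eqref{up2}. Summation over $j$ yields $tP_t^k1\le G^k1\le CT_k$.
\end{proof}

The matching lower bound uses the capacity argument of \cite{LSW}.

\begin{lemma}\label{lower}
There are $C_1,c>0$ such that for all $j\le k$,
\[
\int_0^{C_1T_k}\!\int_{D_j}P_tf_*\,d\mu\,dt\ge c\mu_jR_{j,k}.
\]
\end{lemma}

\begin{proof}
Replacing $k$ by $k+1$, we may assume $j<k$. Let $z=G^kf_*$ and $\theta=\max_{\pa B_{r_j}}z$. The maximum principle and the Harnack inequality give $z\le\theta$ outside $B_{r_j}$ and $z\ge c\theta$ in $B_{r_j}$. Testing $L_*z=f_*$ with $\min\{z,\theta\}$ gives $\cE(\min\{z,\theta\})\le\theta$.

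Let $\chi$ be the radial function which equals $1$ on $B_{r_j}$, decreases linearly by $\varrho_i/R_{j+1,k}$ across $D_i$ for $j<i\le k$, and vanishes outside $B_{r_k}$. Then $\cE(\chi)\le C/R_{j,k}$ and
\[
1=\int f_*\chi\,d\mu=\int\nabla\min\{z,\theta\}\cdot\nabla\chi\,d\mu\le(C\theta/R_{j,k})^{1/2}.
\]
Thus $\int_{D_j}G^kf_*\,d\mu\ge c\mu_jR_{j,k}$. On the other hand, by symmetry and \eqref{up2},
\[
\int_\tau^\infty\!\int_{D_j}P_t^kf_*\,d\mu\,dt=\int f_*\,P^k_\tau G^k1_{D_j}\,d\mu\le C\frac{T_k}\tau\,\mu_jR_{j,k}.
\]
We take $\tau=C_1T_k$ with $C_1$ large and use $P_t^kf_*\le P_tf_*$.
\end{proof}

We now rewrite $J_p$. Put
\[
b_j=r_j^{-m-Nq/2}\mu_j^{q/2},\qquad A_k=\sum_{j\le k}b_j\mu_j,\qquad h_k=r_k^{-m-Nq/2}M_k^{-q/2}.
\]
Then $\lr{x}^{-m}\psi^q\asymp b_j$ on $D_j$, the sequence $h_k$ decreases, and $b_j\le h_jM_j^q$. Let $k(t)$ be the index with $T_{k(t)-1}<t\le T_{k(t)}$. We have $T_{k(t)}\le Ct$ for $t\ge1$. The part of \eqref{J} over $(r_{k-1},r_k)$ is comparable to $A_kM_k^{-q}\varrho_k=A_kM_k^{-p}(T_k-T_{k-1})$. Therefore
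\begin{equation}\label{E}
J_p<\infty\iff\int_0^\infty E(t)\,dt<\infty,\qquad\text{where}\ E(t)=A_{k(t)}M_{k(t)}^{-p}.
\end{equation}
Summing a geometric series, we find
\[
\sum_{j\le k}\mu_jb_j^{-1/q}=\sum_{j\le k}\mu_j^{1/2}r_j^{m/q+N/2}\le Ch_k^{-1/q}.
\]
By the H\"older inequality, all numbers $y_j\ge0$ thus satisfy
\begin{equation}\label{holder}
h_k\Big(\sum_{j\le k}\mu_jy_j\Big)^p\le C\sum_{j\le k}b_j\mu_jy_j^p.
\end{equation}
The choice $y_j=1$ gives $h_{k(t)}\le CE(t)$.

\section{Existence of nontrivial global-in-time solutions}\label{s3}
\subsection{General potentials and coefficients}
Let $L\ge0$ and $\kappa=p+\delta$ with $\delta>0$. Put $\omega(s)=s^q\ell(s)^\kappa$. The functions $w_\lambda$ are bounded by $\sup v$. Hence $(\mathrm G_{p_0,0})$ implies $(\mathrm G_{p,\kappa})$, and $(\mathrm H_{p_0,0})$ implies $(\mathrm H_{p,\kappa})$, whenever $p>p_0$.

\begin{lemma}\label{decay}
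Condition $(\mathrm G_{p,0})$ implies $(\mathrm H_{p,0})$. Condition $(\mathrm H_{p,0})$ implies
\begin{equation}\label{dec}
(f,w_\lambda)\le C\lambda^{1/p}\quad(0<\lambda\le1),\qquad\|v(t)\|_{L^\infty}\le Ct^{-1/(2p)}\quad(t\ge2).
\end{equation}
\end{lemma}

\begin{proof}
Let $W=aw_\lambda^q$. Under $(\mathrm G_{p,0})$, the Schur test with the function $W^{1/2}w_\lambda$ shows that $W^{1/2}G_\lambda W^{1/2}$ is bounded in $L^2$ uniformly in $\lambda$. This is $(\mathrm H_{p,0})$.

Next let $g=G_\lambda f$. Since $g\ge e^{-1}e^{-L}g$, we have $g\ge c(f,g)$ on any fixed ball, uniformly in $\lambda\le1$. By density, $(\mathrm H_{p,0})$ holds for $\varphi=g$, and so
\[
c\lambda^q(f,g)^{p+1}\le\lambda^q\int ag^{p+1}\,dx\le C(f,g).
\]
This is the first estimate. By the spectral theorem, $\|v(t)\|_{L^2}^2\le(f,(1+tL)^{-1}f)=(f,w_{1/t})$. The second estimate follows from $\|v(t)\|_{L^\infty}\le C\|v(t-1)\|_{L^2}$.
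\end{proof}

\begin{lemma}\label{crude}
Assume $(\mathrm G_{p,\kappa})$, or assume that $a$ is bounded and $(\mathrm H_{p,\kappa})$ holds. Let $Q=c_0av^q\ell(v)^{1+\delta}$ with $c_0>0$ small. Then $\cP Z=QZ$ has a classical solution for $t>2$ such that
\[
v(x,t)\le Z(x,t)\le Ct^3.
\]
\end{lemma}

\begin{proof}
If $s\le Cs'$, then $\omega(s)\le C'\omega(s')$. Also $v^q\ell(v)^{1+\delta}\le\omega(v/\ell(v))$, because $\ell$ is decreasing and $\ell\ge1$. Hence Lemma \ref{analytic} gives
\begin{equation}\label{Qbound}
Q(x,t)\le Cc_0\,a(x)\,\omega(w_{1/t}(x)),\qquad t\ge2.
\end{equation}
We construct $Z$ by iterating the Duhamel formula with $Z(2)=v(2)$. Then $Z\ge v$, and $Z$ is classical as soon as it is locally bounded.

Assume $(\mathrm G_{p,\kappa})$. For $n\ge1$ let $\lambda=2^{-n-1}$ and $g_n=G_\lambda f$. For $t\in[2^n,2^{n+1}]$ we have $w_{1/t}\le2w_\lambda$ and $e^{\lambda(t-2^n)}\le2$. Thus $e^{-(t-2^n)L}g_n\le2g_n$, and
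\[
\int_{2^n}^te^{-(t-s)L}[Q(s)g_n]\,ds\le Cc_0\,G_\lambda[a\omega(w_\lambda)g_n]\le\frac12g_n
\]
if $c_0$ is small, independently of $n$. Consequently, a bound $Z(2^n)\le Kg_n$ implies $Z\le4Kg_n\le4Kg_{n+1}$ on $[2^n,2^{n+1}]$. To start the induction, note that $f\le Cg_1$ and hence $v(2)\le Cg_1$. Since $g_n\le C2^n$, we obtain $Z\le Ct^3$.

Now let $a$ be bounded and assume $(\mathrm H_{p,\kappa})$. Then $Q$ is bounded. By \eqref{Qbound}, $Q(t)\le L+1/t$ in the sense of quadratic forms if $c_0$ is small. The energy identity gives $\frac d{dt}\|Z\|_{L^2}^2\le\frac2t\|Z\|_{L^2}^2$, so $\|Z(t)\|_{L^2}\le Ct$. Finally, $Z\le Cv$ for $t\le3$, and $Z(t)\le Ce^{-L}Z(t-1)\le Ct$ for $t\ge3$.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm1} (ii)}}]
Let $Z$ be as in Lemma \ref{crude}. By \eqref{dec}, $\log t\le C\ell(v(x,t))$ for $t\ge2$. Therefore $\log(eZ/v)\le C\ell(v)$. The function $\phi(s)=1-(\log(es))^{-\delta}$ is admissible in Lemma \ref{concave}, and
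\[
\phi'(Z/v)\,\cP Z=\frac{\delta\,Qv}{(\log(eZ/v))^{1+\delta}}\ge c\,av^p.
\]
It follows that
\[
\int_2^te^{-(t-s)L}[av(s)^p]\,ds\le Cv(t),\qquad t>2.
\]
So $\bar u(t)=2\ep v(t+2)$ is a supersolution for the datum $\ep v(2)$ when $\ep$ is small. This gives a nontrivial global-in-time solution, and Lemma \ref{criterion} gives the assertion for $\ep f$.
\end{proof}

\subsection{Potentials satisfying Assumption (A)}
We use the notation of Subsection \ref{s23} and suppose that $J_p<\infty$. By \eqref{E}, we can choose $t_n\in[2^n,2^{n+1}]$, $n\ge0$, with $\sum_n2^nE(t_n)<\infty$. Put $k_n=k(t_n)$, so that $2^n\le T_{k_n}\le C2^n$. Let $I_n=[2^n-1,2^{n+1}-1)$, and define for $t\in I_n$
\[
Q(x,t)=\sum_{i\le n}4^{i-n}W_i(x),\qquad\beta(t)=\sum_{i\le n}4^{i-n}h_{k_i},\qquad\text{where}\ W_i=M_{k_i}^{-q}\sum_{j\le k_i}b_j1_{D_j}.
\]
We shall see that $Q+\beta$ dominates the nonlinear potential.

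\begin{lemma}\label{kato}
We have $\beta\in L^1(0,\infty)$, $Q\le C\lr{x}^{-2}$, and, uniformly in $t\ge0$,
\[
\int_0^tP_{t-s}Q(s)\,ds+\int_t^\infty P_{s-t}Q(s)\,ds\le C.
\]
\end{lemma}

\begin{proof}
First, $\int\beta\,dt\le2\sum_i2^ih_{k_i}\le C\sum_i2^iE(t_i)<\infty$. Next we show that
\[
\sigma_n=M_{k_n}^{-q}\sum_{j\le k_n}b_j\mu_jR_{j,k_n}+2^nE(t_n)
\]
is summable. Since $A_k$ increases,
\[
\sum_{j\le k_n}b_j\mu_jR_{j,k_n}=\sum_{i\le k_n}A_i\varrho_i=\int_0^{T_{k_n}}\frac{A_{k(t)}}{M_{k(t)}}\,dt\le A_{k_n}^{q/p}\int_0^{C2^n}E(t)^{1/p}\,dt.
\]
We have $M_{k_n}^{-q}A_{k_n}^{q/p}=E(t_n)^{q/p}$. So the Young inequality gives
\[
\sigma_n\le2^{n+1}E(t_n)+2^n\Big(2^{-n}\int_0^{C2^n}E^{1/p}\,dt\Big)^p.
\]
The right-hand side is summable by the classical Hardy inequality
\begin{equation}\label{hardy}
\int_0^\infty\Big(\frac1t\int_0^ty\,ds\Big)^pdt\le C\int_0^\infty y^p\,dt,\qquad y\ge0.
\end{equation}

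Since $\mu_jR_{j,k_i}\ge r_j^2$, we have $W_i\le\sigma_ir_j^{-2}$ on $D_j$. This gives $Q\le C\lr{x}^{-2}$. By \eqref{up1} with $\lambda=2^{-i}$, we have $\int_0^{2^i}P_sW_i\,ds\le C\sigma_i$. Since $P_s1=1$, it follows that $\int_0^{2^n}P_sW_i\,ds\le C2^{n-i}\sigma_i$ for $n\ge i$. The interval $I_n$ therefore contributes at most $C\sum_{i\le n}2^{i-n}\sigma_i$ to each of the two integrals. We sum over $n$.
\end{proof}

For small $\nu>0$, let $U(t,s)$ be the evolution operator of
\begin{equation}\label{lin}
\pa_tz+L_*z=\nu Qz.
\end{equation}
By Lemma \ref{kato}, the Duhamel series for $U(t,s)$ and for its adjoint converge geometrically in $L^\infty$. This is Khas'minskii's argument, see \cite{Si}. We fix $\nu$ so small that $U(t,s)$ has norm at most $2$ in $L^\infty$ and in $L^1(\mu)$, and that the same is true with $2\nu$ in place of $\nu$. Let $z(t)=U(t,0)f_*$. Outside $B_{1/4}$ we extend $z$ by zero to $t<0$. The extension is still a weak solution there.

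\begin{lemma}\label{level}
For $|x_0|\ge1$ and $t_0>0$, we have $z(x_0,t_0)\le C/\mu(B_{|x_0|})$.
\end{lemma}

\begin{proof}
There is $c_1>0$ such that for all $t\ge0$,
\begin{equation}\label{harnack}
z(y,t+\lr{x}^2)\ge c_1z(x,t)\qquad\text{if}\ |y|=|x|\ \text{or}\ |x|,|y|\le1.
\end{equation}
For $|x|\ge1$ this is the Harnack inequality on an annulus, which applies because $Q\le C\lr{x}^{-2}$. For $|x|\le1$ and $t\ge1$ it is the Harnack inequality on a ball. In the remaining compact range it follows from continuity and positivity.

Let $\theta=z(x_0,t_0)/3$ and $\zeta(t)=U(t,0)1$, so that $1\le\zeta\le2$. Consider the component of $\{z>\theta\zeta\}$ in $\R^N\times[0,t_0]$ which contains $(x_0,t_0)$. It is bounded, since $z$ has Gaussian decay on bounded time intervals. By the maximum principle for \eqref{lin}, it meets $t=0$. Hence there is a path $(x(s),t(s))$ from $\supp f\times\{0\}$ to $(x_0,t_0)$ along which $z>\theta$ and $t(s)\le t_0$.

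In the half-plane $\{(r,t)\mid r\ge0\}$ we form the curve
\[
s\mapsto\big(|x(s)|,\ t(s)+\lr{x(s)}^2\big).
\]
We stop it when it first reaches the height $\tau=t_0+\lr{x_0}^2$. Because $t(s)\le t_0$, this happens at a point $(R,\tau)$ with $R\ge|x_0|$. We also join its starting point to the axis $r=0$ by a horizontal segment. Call the resulting curve $\gamma$. It lies in $\{1\le t\le\tau\}$, and \eqref{harnack} shows that $z(y,t)\ge c_1\theta$ whenever $(|y|,t)\in\gamma$.

Suppose that $z(y,\tau)<c_1\theta$ for some $|y|<R$. Let $O$ be the component of $\{z<c_1\theta\}$ in $\R^N\times[0,\tau]$ which contains $(y,\tau)$. Its image under $(x,t)\mapsto(|x|,t)$ is path connected and misses $\gamma$. In the quadrant $\{r\ge0,\ t\le\tau\}$, the curve $\gamma$ joins the two sides, and so it separates $(|y|,\tau)$ from infinity and from $\{t<1\}$. Thus $O$ is bounded and stays away from $t=0$. This contradicts the minimum principle, since $\pa_tz+L_*z\ge0$.

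Therefore $z(\cdot,\tau)\ge c_1\theta$ on $B_R$, and $c_1\theta\,\mu(B_{|x_0|})\le\|z(\tau)\|_{L^1(\mu)}\le2$.
\end{proof}

\begin{lemma}\label{close}
The function $Z=\psi z$ satisfies $\lr{x}^{-m}Z^q\le C(Q+\beta)$.
\end{lemma}

\begin{proof}
Let $U^k(t,s)$ be the Dirichlet evolution of \eqref{lin} in $B_{r_k}$. The Schwarz inequality in the Feynman--Kac formula, the choice of $\nu$ and \eqref{up2} give
\[
U^k(t,s)1\le(2P^k_{t-s}1)^{1/2}\le C\big(T_k/(t-s)\big)^{1/2}.
\]
By Lemma \ref{level}, $z\le C/M_k$ outside $B_{r_k}$. Inside this ball we compare $z$ with $CM_k^{-1}U(t,s)1+\|z(s)\|_{L^\infty}U^k(t,s)1$. This yields
\[
\|z(t)\|_{L^\infty}\le\frac C{M_k}+C\Big(\frac{T_k}{t-s}\Big)^{1/2}\|z(s)\|_{L^\infty},\qquad t>s\ge0.
\]
Define $\eta$ by $\eta^{q/2}=\frac14$. Let $s,t$ be the endpoints of $I_n$, and take $k=k_{n-n_0}$ with a fixed large $n_0$. Then, for $n\ge n_0$,
\[
\|z(2^{n+1}-1)\|_{L^\infty}\le\frac{C}{M_{k_{n-n_0}}}+\frac\eta2\|z(2^n-1)\|_{L^\infty}.
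\]
Iteration gives $\|z(2^n-1)\|_{L^\infty}\le C\Theta_n$, where $\Theta_n=\max_{i\le n}\eta^{n-i}/M_{k_i}$. Note that $\Theta_{n-1}\le\Theta_n/\eta$. With $I_{-1}=\emptyset$, we obtain
\begin{equation}\label{theta}
\|z(t)\|_{L^\infty}\le C\Theta_n,\qquad\|Z(t)\|_{L^2}^2\le\|z(t)\|_{L^\infty}\|z(t)\|_{L^1(\mu)}\le C\Theta_n
\end{equation}
for $t\in I_{n-1}\cup I_n$.

Let $t\in I_n$, and let $i$ attain the maximum in $\Theta_n$. If $x\in D_j$ with $j\le k_i$, then
\[
\lr{x}^{-m}Z^q\le Cb_j\Theta_n^q\le C4^{i-n}W_i\le CQ.
\]
If $|x|\ge r_{k_i}$, we use \eqref{moser} with $r=cr_{k_i}$. Since $r_{k_i}^2\le T_{k_i}\le C2^n$, we have $r^2\le2^{n-1}$ for small $c$. Then \eqref{theta} gives $Z(x,t)^2\le Cr_{k_i}^{-N}\Theta_n$, and so
\[
\lr{x}^{-m}Z^q\le Cr_{k_i}^{-m-Nq/2}\Theta_n^{q/2}=C4^{i-n}h_{k_i}\le C\beta.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm2} (ii)}}]
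The function $\bar u=\ep\exp(\int_0^t\beta\,ds)Z$ is comparable to $\ep Z$ and satisfies
\[
\bar u(t)=\ep v(t)+\int_0^te^{-(t-s)L}[(\nu Q+\beta)\bar u](s)\,ds.
\]
By Lemma \ref{close}, $\lr{x}^{-m}\bar u^q\le\nu Q+\beta$ for small $\ep$. Hence $\bar u$ is a supersolution. Lemma \ref{criterion} then gives a solution below $2\ep v$, which is bounded because (A) implies $L\ge0$.
\end{proof}

\section{Nonexistence of nontrivial global-in-time solutions}\label{s4}
In this section we suppose that \eqref{main} has a nontrivial global-in-time solution. Then \eqref{P} holds.

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm1} (i) and of the last assertion}}]
We multiply \eqref{P} by $\lambda e^{-\lambda t}$ and integrate in $t$. With the Jensen inequality, this gives
\[
G_\lambda[aw_\lambda^p]\le G_\lambda\Big[a\int_0^\infty\lambda e^{-\lambda s}v(s)^p\,ds\Big]\le Cw_\lambda,
\]
which is $(\mathrm G_{p,0})$.

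Now let $a$ be bounded. If $(\mathrm H_{p_0,0})$ holds, then part \textbf{(ii)} gives global solutions for all $p>p_0$, so $p_*(V,a)\le p_0$ by part \textbf{(i)}. Conversely, $(\mathrm G_{p,0})$ implies $(\mathrm H_{p,0})$ by Lemma \ref{decay}. Hence the two thresholds coincide.
\end{proof}

For Theorem \ref{thm2} we return to the notation of Subsection \ref{s23}.

\begin{lemma}\label{sigma}
Under the hypotheses of Theorem \ref{thm2}, the function
\[
\Sigma(t)=t^{-p}\sum_{j\le k(t)}b_j\mu_jR_{j,k(t)}^p
\]
is integrable on $(1,\infty)$.
\end{lemma}

\begin{proof}
We integrate \eqref{P} against $\psi$ and use $e^{-tL}\psi=\psi$. This gives
\[
\int_0^\infty\!\int\lr{x}^{-m}v^p\psi\,dx\,dt<\infty.
\]
Let $y_j(t)=\mu_j^{-1}\int_{D_j}P_tf_*\,d\mu$. By the Jensen inequality, $\sum_jb_j\mu_j\int_0^\infty y_j^p\,dt<\infty$. By Lemma \ref{lower}, $R_{j,k(t)}\le C\int_0^{Ct}y_j\,ds$ for $t\ge1$ and $j\le k(t)$. The assertion follows from \eqref{hardy}.
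\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem \ref{thm2} (i)}}]
Inequality \eqref{holder} with $y_j=R_{j,k(t)}$ gives $h_{k(t)}\le C\Sigma(t)$. Let $t\ge2$ and $k=k(t)$. We split the sum $A_k$ at the index $k(t/2)$.

If $j\le k(t/2)$, then $M_kR_{j,k}\ge T_k-T_{j-1}\ge t/2$. Hence $M_k^{-p}\le2^pt^{-p}R_{j,k}^p$. If $k(t/2)<j\le k$, then $b_j\le h_jM_j^q\le h_{k(t/2)}M_k^q$. Adding the two parts, we obtain
\[
E(t)\le2^p\Sigma(t)+h_{k(t/2)}\le2^p\Sigma(t)+C\Sigma(t/2).
\]
By Lemma \ref{sigma} and \eqref{E}, $J_p<\infty$.
\end{proof}

\section{Computation of the critical exponent}\label{s5}
In this section $d=N+2\alpha$.

\begin{proof}[\textbf{\textup{Proof of Corollary \ref{cor1}}}]
\textbf{(ii)} If $d\le0$, the integrand in \eqref{J} is at least $cr(\log(e+r))^{-q}$, so $J_p=\infty$. If $d>0$, it is comparable to $r^{1-dp}\int_{B_r}\lr{x}^{(p+1)\alpha-m}\,dx$. By the Fubini theorem, $J_p<\infty$ if and only if $dp>2$ and $(N+\alpha)q>2-m$. We apply Theorem \ref{thm2}.

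\textbf{(i)} The existence of $\psi$ gives $L\ge0$, and $e^{-tL}\psi=\psi$ as before. Let $\lambda$ be small and $t=1/\lambda$. We write $X\lessapprox Y$ if $X\le C_\ep t^\ep Y$ for every $\ep>0$.

Test $(L+\lambda)w_\lambda=\lambda f$ with $w_\lambda\min\{e^{\sqrt\lambda|x|},K\}$ and let $K\to\infty$. Since $L\ge0$, we obtain the Agmon estimate $\|e^{\sqrt\lambda|x|/2}w_\lambda\|_{L^2}\le C$. As $-\Delta w_\lambda\le Cw_\lambda+f$, it follows that $w_\lambda\le Ce^{-\sqrt\lambda|x|/2}$. Choose $k$ with $r_k\asymp\sqrt t(\log t)^2$. Then
\begin{equation}\label{far}
w_\lambda^q\le C\lambda\quad\text{outside}\ B_{r_k},\qquad\int_{B_{r_k}}w_\lambda\psi\,dx\ge\frac12\int f\psi\,dx.
\end{equation}

\emph{Lower bound for $p_*$.} Assume $(\mathrm G_{p,0})$. Let $\varphi=\psi\chi(x/\sqrt t)$, where $\chi$ is a cut-off function equal to $1$ near the origin. Then $((L+\lambda)\varphi,\varphi)\lessapprox\lambda t^{d_+/2}$. By the Schwarz inequality and \eqref{dec},
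\[
c\le(f,\varphi)^2\le(f,G_\lambda f)\,((L+\lambda)\varphi,\varphi)\lessapprox t^{d_+/2-1/p}.
\]
Hence $dp\ge2$. In particular $d>0$ and $N+\alpha>0$. Next, integrating $(\mathrm G_{p,0})$ against $\psi$ gives $\int aw_\lambda^p\psi\,dx\le C\lambda$. By \eqref{far} and the H\"older inequality, $1\lessapprox\lambda r_k^{m+(N+\alpha)q}$. Thus $(N+\alpha)q\ge2-m$, and so $p\ge p(N,\alpha,m)$.

\emph{Upper bound for $p_*$.} Let $d>0$ and $p>p(N,\alpha,m)$. On $B_{8r_k}$, both $\psi/\lr{x}^\alpha$ and its reciprocal are $\lessapprox1$. The proof of \eqref{up1} uses the Poincar\'e inequality and the local bound for subsolutions, but not the Harnack inequality. The constants in these two estimates grow at most like a power of the local ratio $\sup\psi/\inf\psi$. Therefore \eqref{up1} holds for $j\le k+1$ with $\lessapprox$ in place of $\le$, and with $\Gamma$ replaced by
\[
\Gamma_j=r_j^{2-d}+r_k^{2-d}.
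\]
By symmetry, the second inequality in \eqref{up1} shows that the mean of $G_\lambda f/\psi$ on $D_j$ is $\lessapprox\Gamma_j$. The local bound then gives $w_\lambda\lessapprox\lambda r_j^\alpha\Gamma_j$ on $D_j$ for $j\le k$.

We insert this into the first inequality in \eqref{up1}, with $z=\varphi/\psi$. The contribution of $B_{r_k}$ to the constant in $(\mathrm H_{p,0})$ is then
\[
\lessapprox\sum_{j\le k}t^{-q}r_j^{d-m+\alpha q}\Gamma_j^p\lessapprox t^{-q}+t^{1-dp/2}+t^{(2-m-(N+\alpha)q)/2}.
\]
Here each term was bounded by the terms with $j=0$ and $j=k$. All three exponents are negative. The exterior of $B_{r_k}$ is covered by \eqref{far}. For $\lambda$ bounded away from zero, the inequality is trivial. Hence $(\mathrm H_{p,0})$ holds, and $p_*(V,a)\le p$ by Theorem \ref{thm1}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Corollary \ref{cor2}}}]
Let $K$ be the compact set, and choose $f$ positive on $K$. Put $L_i=-\Delta+V_i$ and $g_i=(L_i+\lambda)^{-1}f$. By subcriticality, the quadratic forms of $L_1$ and $L_2$ are comparable and dominate $c\int_K\varphi^2\,dx$. Moreover $g_1\le C$ on $K$, uniformly in $\lambda$. Hence
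\[
(L_2+\lambda)g_1=f+(V_2-V_1)g_1\le Cf,
\]
and so $g_1\le Cg_2$. It follows that $a_1(\lambda g_1)^q\le Ca_2(\lambda g_2)^q+C1_K$. Thus $(\mathrm H_{p,0})$ for $(V_2,a_2)$ implies $(\mathrm H_{p,0})$ for $(V_1,a_1)$. We exchange the indices and apply Theorem \ref{thm1}.
\end{proof}

\end{document}
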